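\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\fst}{\mathrm{first}}
\newcommand{\lst}{\mathrm{last}}
\newcommand{\SI}{\mathrm{I}}
\newcommand{\SII}{\mathrm{II}}
\newcommand{\SIII}{\mathrm{III}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[Non-integrability of the Ising model in a field]
{The square lattice Ising model in a magnetic field has no local conserved quantities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the transfer matrix of the square lattice Ising model with couplings $J,K$ and magnetic field $h$ has a non-scalar local conserved quantity if and only if $\sinh 2J\,\sinh 2K\,\sinh 2h=0$. The parameters may be complex, so the result also covers the kicked Ising chain. In all other cases we deduce that the transfer matrix belongs to no nontrivial analytic commuting family.
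\end{abstract}

\maketitle

\section{Introduction}

Most exact solutions of two-dimensional lattice models rest on one mechanism, see Baxter \cite{Baxter}. The transfer matrix is a member of a commuting family, and this family produces infinitely many \emph{local conserved quantities}, that is, sums of finite range operators that commute with the transfer matrix. A model without such quantities is called non-integrable. It is hard to prove that a given model is of this kind, because quantities of every range have to be excluded.

The standard example is the Ising model on the square lattice with couplings $J,K$ and magnetic field $h$. It was solved by Onsager \cite{Onsager} at $h=0$ and by Lee--Yang \cite{LeeYang} at $h=i\pi/2$. In a real nonzero field it is commonly regarded as non-integrable, see e.g.\ McCoy--Maillard \cite{McCoyMaillard} and references therein. The large scale behavior of the model does not settle the matter. Indeed, Zamolodchikov \cite{Zamolodchikov} found that the scaling limit at the critical temperature remains integrable in a field, and Warnaar--Nienhuis--Seaton \cite{WNS} constructed a solvable lattice model in the same universality class.

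For quantum spin chains, proofs of the absence of local conserved quantities began with the work of Shiraishi \cite{Shiraishi}. Chiba \cite{Chiba} treated the Ising chain in transverse and longitudinal fields, which is the extreme anisotropic limit of the classical model. These proofs use the fact that each term of the Hamiltonian alters a product of Pauli matrices at only one or two sites. Conjugation by a transfer matrix acts on all the sites at once.

Transfer matrices were reached very recently, in three dimensions. Tu \cite{Tu} excluded local conserved quantities for the cubic Ising model in zero field, and Batchelor--Li \cite{BatchelorLi} extended this to arbitrary fields. Both arguments need the extra direction. They also work at $h=0$, where the planar statement is false.

In the planar case, the closest result is that of De~Roeck--Hannani--Mehta \cite{DHM}. They showed that if one member of an analytic family of quantum circuits has no local conserved quantities, then almost every member has none. This applies to the Ising model with unitary weights, which is known as the kicked Ising chain and is a basic model of quantum chaos, cf.\ Prosen \cite{ProsenChaos}. However, such an argument does not identify the exceptional set of parameters, and any integrable points would lie in that set. In a different direction, Luo--Tian \cite{LuoTian} showed that the free energy in a nonzero field satisfies no algebraic differential equation in the coupling.

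In this work we determine the exceptional set completely. Our main result states that for all complex $J,K,h$ with
\begin{equation}\label{eq:cond}
\sinh 2J\,\sinh 2K\,\sinh 2h\ne0,
\end{equation}
every operator of range less than $L/2$ that commutes with the transfer matrix on $L$ sites is a scalar. For real parameters this covers every temperature, every nonzero field, and nonzero couplings of either sign. The condition is sharp. The cases it leaves out are those of Onsager and Lee--Yang, and those in which the lattice decouples into chains.

We derive three consequences. The kicked Ising chain has no local conserved quantities away from its free fermion and trivial points. The transfer matrix lies in no nontrivial analytic commuting family of vertex models, with any finite number of states on the horizontal edges. Finally, every conserved local current of the model on $\ZZ^2$ is trivial.

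Our results concern strictly local quantities. Whether there are conserved quantities with exponentially decaying tails, or isolated non-local symmetries, remains open.

The proof has two steps. In Section \ref{sec:longest} we show that the longest terms of a conserved quantity solve a closed equation on an open chain. This step is the one-dimensional form of the boundary computation in \cite[Sections 4.2--4.5]{Tu}. For dual-unitary circuits, a related reduction is due to Holden-Dye--Masanes--Pal \cite{HMP}. At $h=0$ the equation has solutions of every length. The main new step is Section \ref{sec:main}, where we show that under \eqref{eq:cond} it has none. The consequences are proved in Section \ref{sec:consequences}, and the sharpness in the Appendix.

\section{Preliminaries}

A configuration of spins $\sigma_{x,t}=\pm1$ has the weight
$$
\exp\Bigl(\sum_{x,t}\bigl(J\sigma_{x,t}\sigma_{x+1,t}+K\sigma_{x,t}\sigma_{x,t+1}+h\sigma_{x,t}\bigr)\Bigr).
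$$
Except in the Appendix, $J,K,h$ are complex numbers that satisfy \eqref{eq:cond}. We write $c_J=\cosh2J$, $s_J=\sinh2J$, and similarly for $K$.

Let $e_+,e_-$ be the standard basis of $\CC^2$, and let $X,Z$ be the Pauli matrices, so that $Ze_\pm=\pm e_\pm$ and $Xe_\pm=e_\mp$. A subscript shows the site on which a matrix acts. Put
$$
g=e^{hZ/2}\,(e^K+e^{-K}X)\,e^{hZ/2},\qquad b_i=e^{JZ_iZ_{i+1}}.
$$
The \emph{transfer matrix} on the circle $\ZZ/L\ZZ$ is
$$
\T=GD,\qquad G=g^{\otimes L},\qquad D=\prod_{i\in\ZZ/L\ZZ}b_i .
$$
It is invertible, because $\det g=2s_K$.

A \emph{string} is a tensor product of the matrices $1,Z,X,ZX$. Strings form a basis in the space of operators. The \emph{support} of a string is the set of sites where its factor is not $1$, and its \emph{flip set} is the set of sites where the factor is $X$ or $ZX$. An operator has \emph{range at most $r$} if it is a linear combination of strings, each of which is supported in some arc of $r$ consecutive sites. Translation invariance is not required.

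We denote by $P_i$ the projection onto the span of the strings whose flip set contains $i$. Thus $P_iy$ is the part of $y$ that is off-diagonal at the site $i$, and $[Z_i,y]=2Z_iP_iy$. For a single site we write $P$. An operator that commutes with $Z_iZ_{i+1}$ commutes with $b_i$, while
\begin{equation}\label{eq:bond}
b_i^{\pm1}\,y\,b_i^{\mp1}=(c_J\pm s_JZ_iZ_{i+1})\,y\qquad\text{if $y$ anticommutes with }Z_iZ_{i+1}.
\end{equation}

The field enters the proof through two off-diagonal involutions,
$$
E=e^{hZ}X,\qquad E'=e^{-hZ}X .
$$
The condition $\sinh2h\ne0$ says precisely that
\begin{equation}\label{eq:notprop}
\text{$E$ and $E'$ are not proportional.}
\end{equation}
A direct computation gives
\begin{equation}\label{eq:onesite}
gE'g^{-1}=E,\qquad Z^+:=gZg^{-1}=\frac{Z(c_K-E)}{s_K},\qquad Z^-:=g^{-1}Zg=\frac{Z(c_K+E')}{s_K}.
\end{equation}
In particular, $Z,Z^+,E$ is a basis in the space of traceless $2\times2$ matrices.

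We will also need open chains. Let $H_n=(\CC^2)^{\otimes n}$, with $H_0=\CC$. For $n\ge1$ and $y\in\End(H_n)$ put
$$
D_n=b_1\cdots b_{n-1},\qquad T_n=g^{\otimes n}D_n,\qquad \alpha_n(y)=T_n\,y\,T_n^{-1}.
$$
The subscripts ``first'' and ``last'' refer to the extreme sites or bonds of the chain on which an operator acts. For $n\ge1$ we have two factorizations,
\begin{equation}\label{eq:factor}
T_{n+1}=(g\otimes T_n)\,b_\fst=(T_n\otimes g)\,b_\lst .
\end{equation}

\section{Description of the longest terms}\label{sec:longest}

Throughout this section we assume that there is a non-scalar operator $Q$ of range less than $L/2$ such that $\T Q\T^{-1}=\lambda Q$. Necessarily $\lambda\ne0$. Our goal is to extract from $Q$ a nonzero solution of equation \eqref{eq:closed} below.

The translation of the circle commutes with $\T$, preserves ranges, and has finite order. Hence we may assume that $Q$ is also an eigenvector of the translation. Let $r\ge1$ be the smallest number such that $Q$ has range at most $r$, so that $L\ge2r+1$. For an arc $I$ of $r$ sites, let $Q_I$ be the sum of the terms of $Q$ whose support lies in $I$ and contains both ends of $I$. All the $Q_I$ are nonzero, and they are translates of each other up to scalar factors.

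Put
$$
Q'=DQD^{-1}=\lambda\,G^{-1}QG .
$$
Conjugation by $G$ turns a string into a combination of strings with the same support. Therefore $Q'$ also has range at most $r$, and $Q'_I=\lambda G^{-1}Q_IG$.

Let us now describe conjugation by $D$. By \eqref{eq:bond}, it preserves the flip set of a string, and it changes the factors only on this set and at its neighbors. Take a positive $\ell\in\{r-1,r\}$ and $\eps,\delta\in\{0,1\}$. The \emph{sector} $(\ell,\eps,\delta)$ consists of the strings with support in $[0,\ell+1]$ whose flip set lies in $[1,\ell]$, contains $1$ if and only if $\eps=1$, and contains $\ell$ if and only if $\delta=1$. Conjugation by $D$ preserves the span of a sector, and also the span of all the other strings.

No arc of $r$ sites contains both $0$ and $\ell+1$. Hence the parts of $Q$ and $Q'$ in a given sector have the form
$$
A+Z_0B+Z_{\ell+1}C\qquad\text{and}\qquad A'+Z_0B'+Z_{\ell+1}C',
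$$
where the six coefficients act on $[1,\ell]$. Let a hat denote the conjugation $y\mapsto D_\ell yD_\ell^{-1}$ on $[1,\ell]$. Then \eqref{eq:bond} gives
\begin{multline}\label{eq:sector}
A'+Z_0B'+Z_{\ell+1}C'\\
=(c_J+s_JZ_0Z_1)^{\eps}\,(c_J+s_JZ_\ell Z_{\ell+1})^{\delta}\,\bigl(\hat A+Z_0\hat B+Z_{\ell+1}\hat C\bigr).
\end{multline}
The same relation holds with $Q$ and $Q'$ interchanged and $J$ replaced by $-J$. We call it the \emph{inverse relation}.

\begin{lemma}\label{lem:ends}
We have $r\ge2$, and there are $a,m\in\End(H_{r-2})$ such that
\begin{equation}\label{eq:ends}
Q_{[1,r]}=Z\otimes m\otimes Z^++Z^+\otimes a\otimes Z .
\end{equation}
\end{lemma}

\begin{proof}
Consider the sector $(r,1,1)$. There $B=C=0$ by the bound on the range, and $A=P_1P_rQ_{[1,r]}$. The coefficient of $Z_0Z_{r+1}$ in \eqref{eq:sector} gives $s_J^2Z_1Z_r\hat A=0$. Thus $P_1P_rQ_{[1,r]}=0$. In the same way, the inverse relation gives $P_1P_rQ'_{[1,r]}=0$.

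Expand $Q_{[1,r]}$ at its end sites in the basis $Z,Z^+,E$. The first equality says that every term has $Z$ at one of its ends. The second one, after conjugation by $G$, says that every term has $Z^+$ at one of its ends. For $r=1$ this is impossible, and for $r\ge2$ it is \eqref{eq:ends}.
\end{proof}

The reflection of the circle commutes with $\T$ and interchanges the roles of the two terms in \eqref{eq:ends}. So we may assume that $a\ne0$.

\begin{lemma}\label{lem:closed}
There is a number $\mu\ne0$ such that
\begin{equation}\label{eq:closed}
\alpha_{r-1}(E\otimes a)=\mu\,a\otimes E .
\end{equation}
\end{lemma}

\begin{proof}
Put $\ell=r-1$, and let a tilde denote the map that acts by $y\mapsto g^{-1}yg$ at every site. By \eqref{eq:ends}, for some $\mu\ne0$ we have
\begin{equation}\label{eq:ends2}
Q'_{[0,\ell]}=\mu\,\bigl(Z^-\otimes\tilde m\otimes Z+Z\otimes\tilde a\otimes Z^-\bigr).
\end{equation}
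By \eqref{eq:ends}, the coefficients $C$ of the sectors $(\ell,1,0)$ and $(\ell,1,1)$ add up to $PZ^+\otimes a$. By \eqref{eq:ends2}, the coefficients $B'$ of the sectors $(\ell,0,1)$ and $(\ell,1,1)$ add up to $\mu\,\tilde a\otimes PZ^-$.

In the sector $(\ell,1,0)$, the coefficient of $Z_0Z_{\ell+1}$ in \eqref{eq:sector} gives $C=0$. In the sector $(\ell,0,1)$, the same coefficient in the inverse relation gives $B'=0$. (For $\ell=1$ these two sectors are empty.) Hence in the sector $(\ell,1,1)$ we have, by \eqref{eq:onesite},
\begin{equation}\label{eq:BC}
C=-s_K^{-1}Z_1\,(E\otimes a),\qquad B'=\mu\,s_K^{-1}Z_\ell\,(\tilde a\otimes E').
\end{equation}
In this sector, the coefficients of $Z_0Z_{\ell+1}$ and of $Z_0$ in \eqref{eq:sector} give
\begin{align*}
0&=s_J^2Z_1Z_\ell\hat A+c_Js_J\,(Z_\ell\hat B+Z_1\hat C),\\
B'&=c_Js_JZ_1\hat A+c_J^2\hat B+s_J^2Z_1Z_\ell\hat C .
\end{align*}
The first line says that $s_JZ_1\hat A=-c_J(\hat B+Z_1Z_\ell\hat C)$. Substituting this into the second line, we get $B'=-Z_1Z_\ell\hat C$. By \eqref{eq:BC} this means that
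$$
D_\ell\,(E\otimes a)\,D_\ell^{-1}=\mu\,\tilde a\otimes E'.
$$
Conjugation by $g^{\otimes\ell}$ yields \eqref{eq:closed}.
\end{proof}

So far we have not used \eqref{eq:notprop}. At $h=0$ we have $E=X$, and the spin flip $a=X\otimes\dots\otimes X$ solves \eqref{eq:closed} for every $r$.

\section{Absence of conserved quantities}\label{sec:main}

In this section we prove our main result, Theorem \ref{th:main}. We exclude \eqref{eq:closed} by an induction on the length of the chain, which carries the following three statements at once.

\begin{itemize}
\item[$(\SI_n)$] If a subspace $W\subset H_n$ satisfies $T_{n+1}(\CC^2\otimes W)=W\otimes\CC^2$, then $W=0$ or $W=H_n$.

\item[$(\SII_n)$] Let $F$ be an invertible $2\times2$ matrix that is either scalar or off-diagonal. If a nonzero $a\in\End(H_n)$ satisfies
\begin{equation}\label{eq:II}
\alpha_{n+1}(F\otimes a)=a\otimes E,
\end{equation}
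then $n=0$ and $F=E'$.

\item[$(\SIII_n)$] Let $M,N$ be $2\times2$ matrices, with $N$ invertible and off-diagonal. If a non-scalar $y\in\End(H_n)$ satisfies
\begin{equation}\label{eq:III}
\alpha_{n+1}^{-1}(y\otimes1)=M\otimes1+N\otimes y,
\end{equation}
then $y$ is a linear combination of $1$ and $Z_\fst$, and $N=-(s_J/s_K)E'$.
\end{itemize}

For $n\ge1$ equation \eqref{eq:III} does have a solution. Indeed, \eqref{eq:bond}, \eqref{eq:onesite} and \eqref{eq:factor} give
\begin{equation}\label{eq:basic}
\alpha_{n+1}^{-1}(Z_\fst\otimes1)=b_\fst^{-1}(Z^-\otimes1)\,b_\fst=M_0\otimes1+N_0\otimes Z_\fst,
\end{equation}
where
$$
M_0=s_K^{-1}Z(c_K+c_JE'),\qquad N_0=-(s_J/s_K)E'.
$$
The plan is as follows. By $(\SI_n)$, a solution $a$ of \eqref{eq:II} is invertible. Conjugating $Z_\fst$ by $a$, we then obtain another solution of \eqref{eq:III}. A solution of \eqref{eq:III}, in turn, yields a solution of \eqref{eq:II} on a shorter chain. We begin with this last step. In the three lemmas below, $n\ge1$.

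\begin{lemma}\label{lem:III}
The statements $(\SII_{n-1})$ and $(\SIII_{n-1})$ imply $(\SIII_n)$.
\end{lemma}

\begin{proof}
Since $\alpha_{n+1}(Z_\lst)=1\otimes Z^+$ commutes with $y\otimes1$, the left-hand side of \eqref{eq:III} commutes with $Z_\lst$. Hence so does $N\otimes y$, and we can write
$$
y=y_0\otimes1+y_1\otimes Z,\qquad y_0,y_1\in\End(H_{n-1}).
$$
Put $w=\alpha_n^{-1}(y)\in\End(H_n)$. By the second factorization in \eqref{eq:factor}, equation \eqref{eq:III} reads
\begin{equation}\label{eq:peel}
b_\lst^{-1}(w\otimes1)\,b_\lst=(M\otimes1+N\otimes y_0)\otimes1+N\otimes y_1\otimes Z .
\end{equation}
Comparing the coefficients of $Z$ at the last site with the help of \eqref{eq:bond}, we obtain the following identity in $\End(H_n)$:
\begin{equation}\label{eq:top}
N\otimes y_1=-\tfrac12s_J\,[Z_\lst,w].
\end{equation}

If $y_1=0$, then $w$ commutes with $Z_\lst$, and the left-hand side of \eqref{eq:peel} is $w\otimes1$. Thus $\alpha_n^{-1}(y_0\otimes1)=M\otimes1+N\otimes y_0$ with a non-scalar $y_0$, and the claim follows from $(\SIII_{n-1})$.

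If $y_1\ne0$, we apply $\alpha_n$ to \eqref{eq:top}. Since $[Z^+,Z]=2E/s_K$, this gives
$$
\alpha_n(N\otimes y_1)=-\tfrac12s_J\,[1\otimes Z^+,y]=-(s_J/s_K)\,y_1\otimes E .
$$
Now $(\SII_{n-1})$ with $F=-(s_K/s_J)N$ shows that $n=1$ and $N=N_0$. For $n=1$ the coefficients $y_0,y_1$ are numbers, so $y$ has the required form.
\end{proof}

\begin{lemma}\label{lem:I}
The statements $(\SI_{n-1})$ and $(\SIII_{n-1})$ imply $(\SI_n)$.
\end{lemma}

\begin{proof}
Suppose that $T_{n+1}(\CC^2\otimes W)=W\otimes\CC^2$ and $W\ne0,H_n$. By the first factorization in \eqref{eq:factor},
$$
W\otimes\CC^2=\bigoplus_{\sigma=\pm}\,ge_\sigma\otimes T_n\,e^{\sigma JZ_\fst}W .
$$
The right-hand side is invariant under $Z^+$ at the first site, and hence so is $W$. Therefore $W=\bigoplus_\sigma ge_\sigma\otimes W_\sigma$ for some subspaces $W_\pm\subset H_{n-1}$. Substituting this into both sides, we get for $\sigma=\pm$
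\begin{equation}\label{eq:W}
W_\sigma\otimes\CC^2=T_n\Bigl(\bigoplus_{\tau=\pm}v_{\sigma\tau}\otimes W_\tau\Bigr),\qquad v_{\sigma\tau}=e^{\sigma JZ}ge_\tau .
\end{equation}
In particular, $\dim W_+=\dim W_-=\frac12\dim W$.

Let $W_\cap=W_+\cap W_-$ and $W_\Sigma=W_++W_-$. For each $\sigma$ the vectors $v_{\sigma+},v_{\sigma-}$ form a basis of $\CC^2$. So the space in parentheses in \eqref{eq:W} contains $\CC^2\otimes W_\cap$ and is contained in $\CC^2\otimes W_\Sigma$. It follows that
$$
T_n(\CC^2\otimes W_\cap)\subset W_\cap\otimes\CC^2,\qquad W_\Sigma\otimes\CC^2\subset T_n(\CC^2\otimes W_\Sigma).
$$
Both inclusions are equalities by dimension. Since $W_\cap\ne H_{n-1}$ and $W_\Sigma\ne0$, the statement $(\SI_{n-1})$ gives $H_{n-1}=W_+\oplus W_-$.

Let $y\in\End(H_{n-1})$ act by $\pm1$ on $W_\pm$. It is not a scalar. By \eqref{eq:W}, the operator $\alpha_n^{-1}(y\otimes1)$ acts on $v_{\sigma\tau}\otimes W_\tau$ as multiplication by $\sigma$. Let us compute it.

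Denote by $g_J$ the matrix $g$ with $K$ replaced by $J$. The vector $v_{\sigma\tau}$ is proportional to $e^{\tau KZ}g_Je_\sigma$, since the coordinates of both are proportional to $e^{\pm(\sigma J+\tau K+h/2)}$. Fix $\tau$. By \eqref{eq:onesite} applied to $g_J$, the matrix that multiplies $v_{\pm\tau}$ by $\pm1$ is
$$
e^{\tau KZ}g_JZg_J^{-1}e^{-\tau KZ}=\frac{Z(c_J-e^{2\tau KZ}E)}{s_J}=\frac{Z(c_J-c_KE)}{s_J}-\tau\,\frac{s_K}{s_J}\,E .
$$
Since $y$ acts on $W_\tau$ by $\tau$, we conclude that
$$
\alpha_n^{-1}(y\otimes1)=\frac{Z(c_J-c_KE)}{s_J}\otimes1-\frac{s_K}{s_J}\,E\otimes y .
$$
By $(\SIII_{n-1})$ the matrices $E$ and $E'$ are proportional, which contradicts \eqref{eq:notprop}.
\end{proof}

\begin{lemma}\label{lem:II}
The statements $(\SI_n)$, $(\SIII_n)$ and $(\SII_{n-1})$ imply $(\SII_n)$.
\end{lemma}

\begin{proof}
We have to show that \eqref{eq:II} has no solution $a\ne0$. Suppose that it has one. Taking the images of both sides of $T_{n+1}(F\otimes a)=(a\otimes E)T_{n+1}$, we see that $(\SI_n)$ applies to the image of $a$. Hence $a$ is invertible.

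Put $y=aZ_\fst a^{-1}$. Then $y\otimes1$ is the conjugate of $Z_\fst\otimes1$ by $a\otimes E$. Applying $\alpha_{n+1}^{-1}$ and using \eqref{eq:II} and \eqref{eq:basic}, we obtain
\begin{equation}\label{eq:conj}
\alpha_{n+1}^{-1}(y\otimes1)=FM_0F^{-1}\otimes1+FN_0F^{-1}\otimes y .
\end{equation}
The matrix $FN_0F^{-1}$ is invertible and off-diagonal, and $y$ is a traceless involution. Therefore $(\SIII_n)$ gives
$$
y=\eps Z_\fst\quad\text{with }\eps=\pm1,\qquad FN_0F^{-1}=N_0 .
$$
Thus $F$ commutes with $E'$, and so it is proportional to $1$ or to $E'$. In both cases $FZF^{-1}=\delta Z$ and $FM_0F^{-1}=\delta M_0$ with the same sign $\delta$. On the other hand, comparing \eqref{eq:conj} with \eqref{eq:basic}, we get $FM_0F^{-1}=\eps M_0$. This leaves two cases.

If $\delta=\eps$, then $F\otimes a$ commutes with $Z\otimes Z_\fst$. In this case we put $j=0$.

If $\delta=-\eps$, then $F\otimes a$ anticommutes with $Z\otimes Z_\fst$, and $M_0=0$. The latter means that $c_J=c_K=0$, and so $ZZ^+=-E/s_K$. In this case we put $j=1$.

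In both cases, \eqref{eq:bond} gives $b_\fst(F\otimes a)b_\fst^{-1}=s_J^{\,j}\,Z^jF\otimes Z_\fst^{\,j}a$. By \eqref{eq:factor}, equation \eqref{eq:II} becomes
$$
a\otimes E=F_1\otimes\alpha_n\bigl(s_J^{\,j}Z_\fst^{\,j}a\bigr),\qquad F_1=(Z^+)^j\,gFg^{-1}.
$$
Looking at the first site, we see that $a=F_1\otimes a_1$ for a nonzero $a_1\in\End(H_{n-1})$, and that
$$
\alpha_n(F_2\otimes a_1)=a_1\otimes E,\qquad F_2=(s_JZZ^+)^j\,gFg^{-1}.
$$
Each of the matrices $(s_JZZ^+)^j$ and $gFg^{-1}$ is a nonzero multiple of $1$ or of $E$, and hence so is $F_2$. But $(\SII_{n-1})$ requires $F_2=E'$, which contradicts \eqref{eq:notprop}.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $J,K,h\in\CC$ satisfy $\sinh2J\,\sinh2K\,\sinh2h\ne0$. Let $Q$ be an operator of range less than $L/2$ such that $\T Q=\lambda Q\T$ for some $\lambda\in\CC$. Then $Q$ is a scalar.
\end{theorem}

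\begin{proof}
The statements $(\SI_0)$ and $(\SIII_0)$ are trivial, because $H_0=\CC$. The statement $(\SII_0)$ follows from $gE'g^{-1}=E$. By Lemmas \ref{lem:III}, \ref{lem:I} and \ref{lem:II}, all three statements hold for every $n$.

If $Q$ were not a scalar, Lemma \ref{lem:closed} would give a nonzero solution of \eqref{eq:II} with $F=\mu^{-1}E$. Then $\mu^{-1}E=E'$, in contradiction with \eqref{eq:notprop}.
\end{proof}

\section{Consequences}\label{sec:consequences}

We start with unitary weights. For real $\beta,\theta,\eta$, the evolution operator of the \emph{kicked Ising chain} on $\ZZ/L\ZZ$ is
$$
U=\exp\Bigl(-i\beta\sum_xX_x\Bigr)\exp\Bigl(-i\sum_x(\theta Z_xZ_{x+1}+\eta Z_x)\Bigr).
$$

\begin{theorem}\label{th:kicked}
Let $\sin2\beta\,\sin2\theta\,\sin2\eta\ne0$, $p\ge1$, and $r+2(p-1)<L/2$. Then every operator of range at most $r$ that commutes with $U^p$ is a scalar.
\end{theorem}

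\begin{proof}
Take $J=-i\theta$, $h=-i\eta$ and $e^{2K}=i\cot\beta$. Then $\sinh2K=i/\sin2\beta$, so \eqref{eq:cond} holds. Up to a scalar factor, $U$ is conjugate to $\T$ by $(e^{hZ/2})^{\otimes L}$, and this conjugation preserves ranges.

An operator $Q$ that commutes with $U^p$ is the sum, over all $\lambda$ with $\lambda^p=1$, of the operators $Q_\lambda=p^{-1}\sum_{j=0}^{p-1}\lambda^{-j}U^jQU^{-j}$. They satisfy $UQ_\lambda=\lambda Q_\lambda U$ and have range at most $r+2(p-1)$. By Theorem \ref{th:main} they are scalars.
\end{proof}

Next we turn to commuting families. Let $p_0,p_1,p_2,p_3$ stand for $1,Z,X,ZX$. A \emph{vertex transfer matrix} is a sequence $V=(V_L)_{L\ge1}$ of the form
$$
V_L=\sum_{j_1,\dots,j_L}\tr\bigl(R_{j_1}\cdots R_{j_L}\bigr)\,p_{j_1}\otimes\dots\otimes p_{j_L},
$$
where $R_0,\dots,R_3$ are complex $d\times d$ matrices. This is the row transfer matrix of an arbitrary vertex model with two states on the vertical edges and $d$ states on the horizontal ones. Sums and products of vertex transfer matrices are again of this form. So are $G^{\pm1}$, $D^{\pm1}$ and the translations $S^{\pm1}$ of the circle, and hence all $\T^kS^l$ with $k,l\in\ZZ$.

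There are two trivial ways to deform such a matrix. One can multiply its weights by a scalar. One can also add a second model that disappears at the initial point, as in $\T+u^L\cdot1$. The next theorem says that there are no other commuting deformations.

\begin{theorem}\label{th:family}
Let $V(u)$ be a vertex transfer matrix whose weights $R_j(u)$ are holomorphic near $u=0$. Assume that $V(0)=\T^kS^l$, and that $V_L(u)$ commutes with $\T$ for all $u$ and $L$. Then there is a holomorphic function $f$ with $f(0)=1$ such that for small $u$ and all $L$
$$
V_L(u)=f(u)^L\,V_L(0)+\widetilde V_L(u).
$$
Here $\widetilde V(u)$ is a vertex transfer matrix, and the order of vanishing of $\widetilde V_L(u)$ at $u=0$ tends to infinity with $L$. In particular, if $V(u)$ is not a sum of two nonzero vertex transfer matrices, then $V_L(u)=f(u)^LV_L(0)$.
\end{theorem}

\begin{proof}
Multiplying by $\T^{-k}S^{-l}$, we may assume that $V_L(0)=1$. For a word $w$ in the letters $0,1,2,3$, let $R_w$ be the corresponding product of matrices. Call $w$ \emph{nontrivial} if it has a nonzero letter.

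We have $\tr R_0(0)^L=1$ for all $L$. So $R_0(0)$ has the simple eigenvalue $1$, and its other eigenvalues are $0$. Let $f(u)$ be the eigenvalue of $R_0(u)$ close to $1$, and let $\Pi(u)$ be its spectral projection, which has rank one. Dividing all the $R_j$ by $f$, we may assume that $f=1$. Then $R_0^{\,j}=\Pi+(R_0-\Pi)^j$ for $j\ge1$, and $(R_0-\Pi)^d=O(u)$.

The matrices $R_w(0)$ with nontrivial $w$ span an algebra that consists of traceless matrices. All its elements are then nilpotent, so it is strictly triangular in some basis. Hence $R_w=O(u)$ whenever $w$ has at least $d$ nonzero letters.

We claim that for every $m\ge1$ we have $V_L(u)=1+O(u^m)$ for all large $L$. This is clear for $m=1$. Assume it for some $m$, and put $\ell=d(m+1)$. Then:
\begin{itemize}
\item[(a)] $R_0^{\,j}=\Pi+O(u^{m+1})$ for $j\ge\ell$;
\item[(b)] $R_w=O(u^{m+1})$ if $w$ has at least $\ell$ nonzero letters;
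\item[(c)] $\tr(\Pi R_w)=O(u^m)$ for every nontrivial $w$.
\end{itemize}
Here (a) and (b) follow from the two previous paragraphs. To get (c), append many zeros to $w$, and use (a) and the induction hypothesis.

Let $L$ be large, and let $Q$ be the coefficient of $u^m$ in $V_L(u)$. It commutes with $\T$, and by (a) it is traceless. By (b), every string that occurs in $Q$ has fewer than $\ell$ sites in its support. Suppose that this support has two different gaps of length at least $\ell$ on the circle. Then by (a) the coefficient of the string in $V_L(u)$ equals, up to $O(u^{m+1})$,
$$
\tr(\Pi R_{w_1}\Pi R_{w_2})=\tr(\Pi R_{w_1})\,\tr(\Pi R_{w_2})
$$
with nontrivial $w_1,w_2$. This is $O(u^{2m})$ by (c), so the string does not occur in $Q$. Therefore $Q$ has range at most $\ell^2$. For $L>2\ell^2$, Theorem \ref{th:main} gives $Q=0$. This proves the claim.

Now (c) holds for every $m$, so $\tr(\Pi R_w)=0$ identically for all nontrivial $w$. Fix a small $u$, and write $\Pi=\xi\zeta$ with a column $\xi$ and a row $\zeta$. Let $W$ be the span of $\xi$ and all the vectors $R_w\xi$, and let $W_0=W\cap\ker\zeta$. For $v\in W$ we have $\zeta R_0v=\zeta v$, and $\zeta R_jv=0$ if $j\ne0$. So $W$ and $W_0$ are invariant under all the $R_j$. On the line $W/W_0$ we have $R_0=1$ and $R_j=0$ for $j\ne0$. Splitting the traces accordingly, we get $V_L(u)=1+\widetilde V_L(u)$, where $\widetilde V(u)$ is defined by the action of the $R_j$ on $W_0\oplus(\CC^d/W)$. The order of vanishing of $\widetilde V_L$ is given by the claim.
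\end{proof}

Finally, we give a form of the result that singles out no direction on the lattice. A \emph{local function} is a function of finitely many spins on $\ZZ^2$. For a finite $\Lambda\subset\ZZ^2$, let $\omega_\Lambda$ be the product of the weights of the sites of $\Lambda$ and of the edges that touch $\Lambda$. A local function $\varphi$ is \emph{null} if for some $\Lambda$ the sum of $\varphi\,\omega_\Lambda$ over the spins in $\Lambda$ is zero for all values of the other spins. For real parameters this means that the conditional expectation of $\varphi$, given the spins outside $\Lambda$, vanishes.

Let $\nabla_1,\nabla_2$ be the forward differences with respect to the two unit translations. A \emph{conserved current} is a pair $(j_1,j_2)$ of local functions such that $\nabla_1j_1+\nabla_2j_2$ is null. This is the lattice counterpart of the conservation laws in \cite{Zamolodchikov}.

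\begin{theorem}\label{th:current}
For every conserved current there are a local function $\psi$ and constants $\kappa_1,\kappa_2$ such that, up to null functions,
$$
j_1=\kappa_1-\nabla_2\psi,\qquad j_2=\kappa_2+\nabla_1\psi .
$$
\end{theorem}

\begin{proof}
Let $\mathcal A$ be the algebra spanned by the finitely supported strings on $\ZZ$. Conjugation by $\T$ on a large circle defines an automorphism $\alpha$ of $\mathcal A$, which commutes with the translation $\rho$. To a product of spins $\sigma_{x,t}$ we assign the product of the operators $\alpha^t(Z_x)$, with $t$ increasing from left to right. This defines a linear map $\Phi$ from local functions to $\mathcal A$. It is onto, because $\alpha(Z_x)=Z_x^+$ and the matrices $1,Z,Z^+,ZZ^+$ are linearly independent.

Let us show that the kernel of $\Phi$ consists of the null functions. Let $\varphi$ depend only on rows with $|t|<t_0$, and let $L$ be large. Up to nonzero factors, the entries of $\T^{t_0}\Phi(\varphi)\T^{t_0}$ are the weighted sums of $\varphi$ over the cylinder $(\ZZ/L\ZZ)\times[-t_0,t_0]$ with fixed boundary rows. Taking $t_0$ and $L$ large, we see that $\Phi(\varphi)=0$ if $\varphi$ is null.

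Conversely, let $\Phi(\varphi)=0$. Fix $t_0$, then take a large $x_0$ and $L\ge2x_0+3$. Let $\chi$ be a function of the spins of the cylinder outside the columns $|x|\le x_0$. The operators assigned to these spins commute with those assigned to the spins in $\varphi$. So the operator assigned to $\varphi\chi$ on the circle is the product of the operators assigned to $\varphi$ and $\chi$, which is zero. Taking for $\chi$ the indicator of an arbitrary configuration, we see that $\varphi$ is null, with $\Lambda=\{|x|\le x_0,\ |t|<t_0\}$.

For a conserved current we thus have
$$
(\rho-1)\Phi(j_1)+(\alpha-1)\Phi(j_2)=0 .
$$
Hence $\sum_x\rho^x\Phi(j_2)$ commutes with $\T$ on a large circle, and by Theorem \ref{th:main} it is a scalar. This means that the coefficients of $\Phi(j_2)$ sum to zero over the translates of every non-identity string. Therefore $\Phi(j_2)=\kappa_2+(\rho-1)\Phi(\psi)$ for some $\kappa_2$ and $\psi$. Then $\Phi(j_1)+(\alpha-1)\Phi(\psi)$ is a translation invariant element of $\mathcal A$, so it is a constant $\kappa_1$.
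\end{proof}

\section{Appendix: The solvable cases}

In this section we check that if \eqref{eq:cond} fails, then for all large $L$ there is a non-scalar operator of bounded range that commutes with $\T$. These cases are well known, and we include them only to show that Theorem \ref{th:main} is sharp.

If $s_J=0$, then $b_i$ is proportional to $1$ or to $Z_iZ_{i+1}$, so $D$ is a scalar. The sum of the copies of $g$ over all sites is then conserved.

If $s_K=0$, then $g=vv^{\mathsf T}$ has rank one. Choose a rank one operator $q$ on the sites $1,2,3$ that kills $v^{\otimes3}$, and whose image is annihilated by the four rows $(v^{\mathsf T})^{\otimes3}D_3\,e^{J(\pm Z_1\pm Z_3)}$. Then $q\T=\T q=0$.

Finally, let $s_K\ne0$ and $\sinh2h=0$. We use the free fermion charges, cf.\ Grady \cite{Grady} and Prosen \cite{ProsenExact}. For $n\ge1$ and $L\ge2n+3$, let $Q_n$ be the sum of all translates of
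$$
Z\otimes X^{\otimes(n-1)}\otimes ZX-ZX\otimes X^{\otimes(n-1)}\otimes Z .
$$
Conjugation by $k=e^K+e^{-K}X$ fixes $X$ and acts on the span of $Z$ and $ZX$ with determinant one. Hence $Q_n$ commutes with $k^{\otimes L}$. Regrouping the terms, we can also write
$$
Q_n=\sum_i\,(Z_iZ_{i+n}-Z_{i+1}Z_{i+n+1})\,X_{i+1}\cdots X_{i+n}.
$$
The commutator of the $i$th summand with $\sum_xZ_xZ_{x+1}$ contains the factor
$$
(Z_iZ_{i+1}+Z_{i+n}Z_{i+n+1})(Z_iZ_{i+n}-Z_{i+1}Z_{i+n+1})=0,
$$
so $Q_n$ commutes with $D$. The matrix $e^{hZ}$ is proportional to $1$ or to $Z$, and conjugation by $Z^{\otimes L}$ multiplies $Q_n$ by $(-1)^n$. Thus for every even $n$ the operator $Q_n$ commutes with $(ke^{hZ})^{\otimes L}D$. The latter matrix is conjugate to $\T$ by $(e^{hZ/2})^{\otimes L}$. So at the fields of Onsager and Lee--Yang there are conserved quantities of arbitrarily large range.

\end{document}
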